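# Maximizing Precision: A Decision Algorithm for Gradual Type Migration

Claude

*Autonomous unpublished manuscript*

## Introduction

Gradual typing [ST06] lets typed and untyped code coexist in one program. An unknown type $\star$ may appear anywhere in an annotation, and the type checker compares two types only where both are known. A *migration* of a program replaces some occurrences of $\star$ with more informative types, keeping the program well typed. One would like to continue until no further replacement is possible, that is, until the migration is *maximal*. This cannot always be done: every migration of $\lambda x{:}\star.(x\ x)$ can be improved.

Migeed and Palsberg [MP20] studied the decision problems raised by migration in the gradually typed λ-calculus. They gave exponential time algorithms to decide whether a term has finitely many migrations, and whether it has a greatest one. For the *maximality problem*, which asks whether a term has a maximal migration, they gave a semi-algorithm and a proof of NP-hardness. They left its decidability open, and to our knowledge no upper bound has been obtained since.

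We prove that the maximality problem is decidable and, more precisely, NP-complete (Theorem 4). The algorithm (Section 2) does not search for a maximal migration. It isolates polynomially many infinite branches of the annotations, the *critical rays*, along which a type is compared with one of its own subterms. We show in Section 3 that once growth has been stopped along these branches, it can be stopped along all the others. To stop it along the critical rays one must place a few base types at suitable depths. We treat these depths as integer unknowns and describe the admissible values by linear constraints.

The same analysis gives polynomial time algorithms for the other two problems (Section 4.1). The NP upper bound extends to consistency constraints over any finite set of type constructors (Section 4.2).

Algorithms that produce migrations are given in [SV08, RCH12, CCEW18, PAGG21]. They choose annotations according to various criteria and do not decide maximality. As in [MP20], we first reduce typability to consistency constraints. Reading such constraints along the paths of a type is a method found in [KPS94]. Coppola and Martini [CM06] use integer unknowns and linear constraints to describe the decorations of a fixed term in Elementary Affine Logic. The proof of Proposition 2 treats finitely many independent sets one after another, as in Krieger's marker lemma [Kri82] and in the construction of maximal independent Borel sets [KST99].

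## 1 The gradually typed λ-calculus

Types and terms are given by

$$\tau ::= \star \mid \mathsf{int}\mid \mathsf{bool}\mid \tau\to\tau \qquad\qquad M ::= x\mid k\mid \lambda x{:}\tau.M\mid (M\ M).$$

We call $\mathsf{int}$ and $\mathsf{bool}$ *base types* and let $b$ range over them. A constant $k$ is a numeral or a truth value, and has a base type $\mathrm{ty}(k)$. There are three relations on types.

- *Consistency* is the least relation such that $\star\sim\tau$, $\tau\sim\star$, $b\sim b$, and $\sigma_0\to\sigma_1\sim\tau_0\to\tau_1$ whenever $\sigma_0\sim\tau_0$ and $\sigma_1\sim\tau_1$.
- *Precision* is the least relation such that $\star\sqsubseteq\tau$, $b\sqsubseteq b$, and $\sigma_0\to\sigma_1\sqsubseteq\tau_0\to\tau_1$ whenever $\sigma_0\sqsubseteq\tau_0$ and $\sigma_1\sqsubseteq\tau_1$.
- *Matching* is given by $(\tau_0\to\tau_1)\rhd(\tau_0\to\tau_1)$ and $\star\rhd(\star\to\star)$.

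The typing rules are the following.

$$\frac{x:\tau\in\Gamma}{\Gamma\vdash x:\tau}\qquad \frac{}{\Gamma\vdash k:\mathrm{ty}(k)}\qquad \frac{\Gamma,x:\sigma\vdash M:\tau}{\Gamma\vdash\lambda x{:}\sigma.M:\sigma\to\tau}$$

$$\frac{\Gamma\vdash M:\tau\qquad \Gamma\vdash N:\sigma\qquad \tau\rhd(\tau_0\to\tau_1)\qquad \tau_0\sim\sigma}{\Gamma\vdash (M\ N):\tau_1}$$

We write $M\sqsubseteq M'$ when the two terms differ only in their annotations, and each annotation of $M$ is $\sqsubseteq$ the corresponding one of $M'$. An omitted annotation is $\star$.

**Definition 1** ([MP20]). The set of *migrations* of $M$ in the environment $\Gamma$ is

$$\mathrm{Mig}_\Gamma(M)=\{M'\mid M\sqsubseteq M' \text{ and } \Gamma\vdash M':\tau\text{ for some }\tau\},$$

ordered by $\sqsubseteq$. Given $\Gamma$ and $M$, the *maximality*, *finiteness* and *top-choice* problems ask, respectively, whether this set has a maximal element, is finite, and has a greatest element.

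We assume that the free variables of $M$ are declared in $\Gamma$, and that its bound variables are distinct from each other and from those of $\Gamma$.

An infinite ascending chain of migrations does not rule out a maximal one. The term $\lambda x.x$ has such chains, but $\lambda x{:}\mathsf{int}.x$ is maximal. In $\lambda x.(x\ x)$, instead, the type of $x$ must be either $\star$ or an arrow consistent with its own domain. Its leftmost leaf is therefore always $\star$, and this leaf can always be replaced with $\star\to\star$.

In general, an occurrence of $\star$ resists refinement only when it is compared with two different constructors. To bring this about we may have to refine other annotations. This creates new occurrences of $\star$, which need the same treatment, and we have to decide whether the process can be made to end.

## 2 Deciding maximality

We first discuss an example, and then define the algorithm in Section 2.2. All proofs are in Section 3.

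### 2.1 An example

Consider $E=\lambda f.\lambda x.((f\ x)\ (x\ x))$. We name a position in an annotation by a variable followed by a binary word, where $0$ selects the domain and $1$ the codomain. The term is well typed when:

1. each of the positions $f$, $f1$ and $x$ holds an arrow or is unknown;
2. the types at $f0$ and $x$ are consistent, and so are those at $x0$ and $x$, and those at $f10$ and $x1$.

Only the comparison of $x0$ with $x$ relates a type to one of its own subterms. It links each position of the branch $x,\ x0,\ x00,\dots$ to the next one. This branch is the only critical ray of $E$.

Let us try to end it with a base type at its $n$-th position. The value $n=1$ is excluded because $x$ is applied. For $n\ge2$ the base type would be compared with the arrow just above it.

We can, however, act on the branch $f,\ f0,\ f00,\dots$, which is compared with the critical ray. A base type at its $n'$-th position, for any $n'\ge2$, forbids an arrow at position $n'-1$ of the critical ray. The values $n'=2$ and $n'=3$ give the annotations $f:\mathsf{int}\to\star$ and $f:(\mathsf{int}\to\star)\to\star$.

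At this point the algorithm answers *yes*. Neither annotation is maximal, but both can be completed, for instance to

$$f:\mathsf{int}\to\mathsf{int}\to\mathsf{int},\quad x:\star$$

and

$$f:(\mathsf{int}\to\mathsf{int})\to\mathsf{int}\to\mathsf{int},\quad x:\star\to\mathsf{int}.$$

In each case the remaining $\star$ is compared both with an arrow and with $\mathsf{int}$. We will prove that such a completion always exists.

### 2.2 The full algorithm

Fix $\Gamma$ and $M$, and let $X$ be the set of bound variables of $M$.

#### 2.2.1 Nodes and labellings

A *node* is a word $xw$ with $x\in X$ and $w\in\{0,1\}^*$. Its length counts the first letter, so $|x|=1$. A *ray* is an infinite word $x\xi$ with $\xi\in\{0,1\}^\omega$, and $\rho[n]$ is the prefix of length $n$ of the ray $\rho$. Prefixes of nodes and rays are always nonempty. A node *extends* each of its prefixes, itself included.

Let $\Sigma=\{\to,\mathsf{int},\mathsf{bool}\}$. We identify a type $\tau$ with the finite partial function from $\{0,1\}^*$ to $\Sigma$ that gives the constructor at each position and is undefined at the occurrences of $\star$. In particular, $\star$ is the empty function. By induction on types:

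- $\sigma\sqsubseteq\tau$ iff $\sigma\subseteq\tau$;
- $\sigma\sim\tau$ iff $\sigma$ and $\tau$ agree wherever both are defined.

A *labelling* is a finite partial function $\theta$ from nodes to $\Sigma$ such that $\theta(v)={\to}$ whenever $\theta(v0)$ or $\theta(v1)$ is defined. Its *height* is the greatest length of a labelled node, or $0$ if there is none. We write $\theta/v$ for the type $w\mapsto\theta(vw)$.

Let $M^\theta$ be the result of annotating each $x\in X$ with $\theta/x$. The map $\theta\mapsto M^\theta$ is an order isomorphism between labellings and reannotations of $M$. Let $\theta_0$ be the labelling with $M^{\theta_0}=M$.

**Definition 2.** A *link* $p\approx q$ is an unordered pair of distinct nodes. It is satisfied by $\theta$ if $\theta/p\sim\theta/q$. A *guard* $p:c$ consists of a node and a label $c\in\Sigma$. It is satisfied by $\theta$ if $\theta(p)$ is undefined or equal to $c$.

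A *constraint system* consists of a labelling $\theta_0$ and a finite set of links and guards. A *solution* is a labelling $\theta\supseteq\theta_0$ that satisfies all the links and guards.

Two nodes are *adjacent* if they are $pw$ and $qw$ for some link $p\approx q$ and some word $w$. Thus $\theta$ satisfies the links iff no two adjacent nodes have different labels.

A *bridge* is an ordered pair $(p,q)$ such that either $p\approx q$ is a link or $p=q\in X$. Two nodes are equal or adjacent iff they are $pw$ and $qw$ for some bridge $(p,q)$ and some $w$.

#### 2.2.2 Constraint generation: $\mathcal S$ and $\mathcal U$

*Symbolic types* are given by $A::=\star\mid b\mid A\to A\mid p$, where $p$ is a node. Define

$$\begin{array}{lll}\mathrm{dom}(A\to B)=A,&\quad \mathrm{dom}(\star)=\star,&\quad \mathrm{dom}(p)=p0,\\ \mathrm{cod}(A\to B)=B,&\quad \mathrm{cod}(\star)=\star,&\quad \mathrm{cod}(p)=p1.\end{array}$$

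Both functions fail on base types. Each subterm of $M$ receives a symbolic type:

$$\begin{array}{ll}\mathcal S(x)=x\ \text{ if }x\in X,&\qquad \mathcal S(x)=\Gamma(x)\ \text{ otherwise},\\ \mathcal S(k)=\mathrm{ty}(k),&\qquad \mathcal S(\lambda x{:}\tau.N)=x\to\mathcal S(N),\\ \mathcal S((P\ Q))=\mathrm{cod}(\mathcal S(P)).&\end{array}$$

The function $\mathcal U$ is symmetric. It is defined by the following clauses and fails in all other cases.

$$\begin{aligned}
\mathcal U(\star,A)=\mathcal U(b,b)=\mathcal U(p,p)&=\emptyset\\
\mathcal U(p,q)&=\{p\approx q\}\qquad(p\ne q)\\
\mathcal U(p,b)&=\{p:b\}\\
\mathcal U(p,A\to B)&=\{p:{\to}\}\cup\mathcal U(p0,A)\cup\mathcal U(p1,B)\\
\mathcal U(A\to B,A'\to B')&=\mathcal U(A,A')\cup\mathcal U(B,B')
\end{aligned}$$

For each application $(P\ Q)$ in $M$ we collect $\mathcal U(\mathrm{dom}(\mathcal S(P)),\mathcal S(Q))$. If $\mathcal S(P)$ is a node $p$, we also collect the guard $p:{\to}$. Together with $\theta_0$, these form the constraint system of $M$.

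From now on, $m$ is the number of links, and $L$ is the least positive integer that bounds the lengths of the nodes occurring in links, in guards and in $\theta_0$. The lengths of adjacent nodes differ by less than $L$.

#### 2.2.3 Critical rays and probes

**Definition 3.** A ray is *critical* if it is $ps^\omega$ for some link $p\approx ps$ with $s\in\{0,1\}^+$. A ray is a *candidate* if it is $q\xi$, where $(p,q)$ is a bridge and $p\xi$ is critical.

For a node $v$ and a label $c$, the *branch* $[v,c]$ is the labelling that gives $c$ to $v$, gives $\to$ to the proper prefixes of $v$, and is undefined elsewhere.

We form a finite family $J$ of *probes*. A probe $j$ has a ray $\alpha_j$, a label $c_j$, and an unknown $n_j$ ranging over $\mathbb N$. There are two kinds:

- one *free* probe for each candidate ray and each base type;
- one *fixed* probe for each node $v$ labelled by $\theta_0$, with ray $v0^\omega$ and label $\theta_0(v)$.

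Given values $\mathbf n=(n_j)_{j\in J}$, let $\beta_j=[\alpha_j[n_j],c_j]$ if $n_j\geq 1$, and let $\beta_j$ be empty if $n_j=0$. Let $\theta_{\mathbf n}=\bigcup_j\beta_j$. This set of pairs need not be a function.

#### 2.2.4 The linear constraints: $\Phi$

The formula $\Phi$ is the conjunction of four groups of clauses.

**(F)** For the fixed probe $j$ of a node $v$: $\ n_j=|v|$.

**(G)** For each guard $p:c$ and each probe $j$ such that $p$ is a prefix of $\alpha_j$:

$$n_j\le|p|\quad\text{if }c\neq{\to},\qquad\qquad n_j\ne|p|\quad\text{if }c\ne c_j.$$

**(K)** For each bridge $(p,q)$ and all probes $i,j$, possibly equal, such that $c_i$ is a base type, $\alpha_i=p\xi$ and $\alpha_j=q\eta$:

$$0\le n_i-|p|\le\ell\quad\Longrightarrow\quad n_j-|q|\ \le\ n_i-|p|-\delta .$$

Here $\ell\in\mathbb N\cup\{\infty\}$ is the length of the longest common initial segment of $\xi$ and $\eta$. The constant $\delta$ is $0$ if $c_i=c_j$ and $1$ otherwise.

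**(C)** For each critical ray $\rho$ none of whose prefixes is guarded by a base type:

$$\bigvee\ n_j\ge|q|.$$

The disjunction ranges over the bridges $(p,q)$ and the free probes $j$ such that $\rho=p\xi$ and $\alpha_j=q\xi$ for some $\xi$.

**Definition 4** (Maximality algorithm). Generate the constraint system of $M$, and answer *no* if the generation fails. Otherwise, answer *yes* iff $\Phi$ is satisfiable over $\mathbb N$.

## 3 Properties of the algorithm

We first check that $\Phi$ can be built efficiently. Call an infinite word *tame* if it is $us^\omega$ with $|u|\le2L$ and $1\le|s|\le L$. Suffixes of tame words are tame. A suffix of a critical ray can be written in this form with $|u|\le L$, so candidate rays are tame. The rays of the fixed probes are tame too.

**Fact 1.** *Two tame words that agree on their first $4L$ letters are equal.*

Indeed, after $2L$ letters both words are periodic. By the theorem of Fine and Wilf [FW65], two sequences with periods $e$ and $e'$ that agree on $e+e'-\gcd(e,e')$ consecutive positions coincide.

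**Proposition 1.** *The constraint system of $M$ and the formula $\Phi$ are computable in polynomial time.*

*Proof.* Each abstraction adds two symbols to the value of $\mathcal S$, and each application adds at most one. Symbolic types therefore have linear size, and each application yields linearly many links and guards, on nodes of linear length. There are at most $m$ critical rays and at most $m(2m+1)$ candidates. By Fact 1, equality of rays and the numbers $\ell$ in (K) are computed by comparing $4L$ letters. ∎

### 3.1 Solutions and stops

**Lemma 1.** *$M^\theta\in\mathrm{Mig}_\Gamma(M)$ iff constraint generation succeeds and $\theta$ is a solution.*

*Proof.* Let $A\theta$ be the type obtained from $A$ by replacing each node $p$ with $\theta/p$. We use two observations.

First, $A\theta\sim B\theta$ iff $\mathcal U(A,B)$ succeeds and $\theta$ satisfies it. This follows by induction on the number of arrows in $A$ and $B$. The only case that is not immediate is $\mathcal U(p,A\to B)$. If $\theta/p$ is a base type, both sides are false. If it is $\star$, then $\theta/p0=\theta/p1=\star$, and both sides are true by the induction hypothesis. Otherwise $\theta/p=\theta/p0\to\theta/p1$, and the induction hypothesis applies to the two components.

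Second, $A\theta$ matches an arrow iff $A$ is not a base type and, in case $A$ is a node $p$, $\theta$ satisfies $p:{\to}$. The arrow is then $\mathrm{dom}(A)\theta\to\mathrm{cod}(A)\theta$.

Give each bound variable $x$ the type $\theta/x$. By induction on a subterm $N$ of $M$, the corresponding subterm of $M^\theta$ is typable iff generation succeeds on $N$ and $\theta$ satisfies the links and guards collected in $N$. In that case its type is $\mathcal S(N)\theta$. The two observations give the case of application, and the other cases follow from the definition of $\mathcal S$. Finally, $M\sqsubseteq M^\theta$ iff $\theta_0\subseteq\theta$. ∎

We may therefore work with solutions, ordered by inclusion. An *extension* of a solution is a solution that contains it. Note that every labelling lying between $\theta_0$ and a solution is a solution.

**Lemma 2.** *Let $\mathbf n$ satisfy (F). Then $\theta_{\mathbf n}$ is a solution iff $\mathbf n$ satisfies (G) and (K).*

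*Proof.* By (F), the union of the branches of the fixed probes is $\theta_0$. A union of branches is a labelling as soon as it is a function.

The branch $\beta_j$ violates a guard $p:c$ iff $p$ is a prefix of $\alpha_j$ and either $n_j>|p|$ and $c\ne{\to}$, or $n_j=|p|$ and $c\ne c_j$. This is exactly what (G) forbids.

The set $\theta_{\mathbf n}$ fails to be a function satisfying the links iff, for some $i$, $j$, bridge $(p,q)$ and word $w$, the labels $\beta_i(pw)$ and $\beta_j(qw)$ are defined and different. One of the two labels must be a base type. Since bridges are symmetric, we may assume it is the first. The condition then says that:

- $c_i$ is a base type, $\alpha_i=p\xi$ and $\alpha_j=q\eta$;
- $w$ is a common initial segment of $\xi$ and $\eta$, and $|w|=n_i-|p|$;
- either $n_j-|q|>|w|$, or $n_j-|q|=|w|$ and $c_j\ne c_i$.

Such a $w$ exists iff the corresponding clause of (K) is false. ∎

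**Definition 5.** A node is a *stop* of a solution $\theta$ if it is guarded by a base type, or if it is equal or adjacent to a node that $\theta$ labels with a base type. We say that $\theta$ *cuts* a ray if some prefix of the ray is a stop of $\theta$.

A solution has finitely many stops and labels none of them with $\to$. Stops persist in extensions, so a ray that has been cut remains cut.

**Lemma 3.** *Let $\theta$ be a solution.*

1. *Suppose that $\theta$ does not cut $\rho$, and let $v$ be the shortest unlabelled prefix of $\rho$. Then $\theta\cup\{v\mapsto{\to}\}$ is a solution with the same stops as $\theta$.*
2. *Suppose that $\theta$ cuts every ray. Then every node labelled by an extension of $\theta$ is a prefix of a stop of $\theta$. In particular, $\theta$ has finitely many extensions, and one of them is a maximal solution.*

*Proof.* (1) The parent of $v$, if there is one, is labelled and is not a stop, so its label is $\to$. Hence we obtain a labelling. Since $v$ is not a stop, the new label violates no guard and no link. No base type has been added, so the stops are unchanged.

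(2) Suppose that an extension labels $v$. The proper prefixes of $v$ are labelled $\to$, so none of them is a stop of $\theta$. Since $\theta$ cuts $v0^\omega$, some stop of $\theta$ extends $v$. ∎

### 3.2 Completeness and soundness

**Theorem 1** (Completeness). *If there is a maximal solution, then $\Phi$ is satisfiable.*

*Proof.* Let $\theta$ be maximal. By Lemma 3(1), it cuts every ray.

Give the fixed probes the values required by (F). For a free probe $j$, at most one prefix of $\alpha_j$ is labelled $c_j$ by $\theta$, because $c_j$ is a base type. Let $n_j$ be the length of this prefix, or $0$ if there is none. Then $\theta_0\subseteq\theta_{\mathbf n}\subseteq\theta$, so $\theta_{\mathbf n}$ is a solution. By Lemma 2, (G) and (K) hold.

Let $\rho$ be a critical ray with no prefix guarded by a base type. Since $\rho$ is cut, there are a bridge $(p,q)$ and a word $w$ such that $pw$ is a prefix of $\rho$ and $\theta(qw)$ is a base type $b$. Write $\rho=p\xi$. Then $q\xi$ is a candidate and $qw$ is one of its prefixes. The free probe $j$ with ray $q\xi$ and label $b$ has $n_j=|qw|\ge|q|$. Hence (C) holds. ∎

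For the converse we must deal with the rays that $\Phi$ ignores. Call a node $z$ *independent* if no two nodes extending $z$ are adjacent.

**Lemma 4.** *If $z$ is neither a prefix of a node occurring in a link nor a prefix of a critical ray, then $z$ is independent.*

*Proof.* Suppose that $p\approx q$ is a link and that $pw$ and $qw$ both extend $z$. Since $z$ is not a prefix of $p$ or of $q$, both $p$ and $q$ are prefixes of $z$. They are distinct, so we may assume $q=ps$ with $s$ nonempty.

Write $z=pt$. The word $t$ is an initial segment both of $w$ and of $sw$. The longer word $st$ is then also an initial segment of $sw$, so $t$ is an initial segment of $st$. By induction, $t$ is an initial segment of $s^it$ for every $i$, and hence of $s^\omega$. Thus $z$ is a prefix of the critical ray $ps^\omega$, a contradiction. ∎

Below an independent node we can grow a type past everything it is compared with, and then close it with base types.

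**Lemma 5** (Closing). *Let $\theta$ be a solution and let $z$ be independent. Let $H$ be at least $L$, at least $|z|$, and at least the height of $\theta$. Then some extension of $\theta$, of height at most $H+L$, cuts every ray through $z$.*

*Proof.* Put $d=H+L$. Let $Y$ be the finite set of nodes of length less than $d$ that are prefixes or extensions of $z$. Among the extensions of $\theta$ whose newly labelled nodes all belong to $Y$, choose a maximal one, $\theta_1$. Let $W$ be the set of nodes of length $d$ that extend $z$ and whose parent is labelled $\to$ by $\theta_1$. Define

$$\theta_2=\theta_1\cup\{v\mapsto\mathsf{int}\mid v\in W\}.$$

This is a labelling, since $\theta_1$ has height less than $d$.

We show that $\theta_2$ is a solution. A node $v\in W$ has no guard, because $d>L$. Let $u$ be adjacent to $v$. Then $|u|>d-L=H$, so $u$ is not labelled by $\theta$ and is not a prefix of $z$. By independence, $u$ does not extend $z$ either. Hence $u$ is not labelled by $\theta_2$, and the new labels violate no link.

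Now let $\rho$ be a ray through $z$ that $\theta_1$ does not cut, and let $v$ be its shortest prefix not labelled by $\theta_1$. By Lemma 3(1) and the choice of $\theta_1$, we have $v\notin Y$. Hence $|v|=d$. The parent of $v$ is labelled and is not a stop of $\theta_1$, so $v\in W$. Thus $\theta_2$ cuts $\rho$. ∎

**Proposition 2.** *A solution $\theta$ has a maximal extension iff some extension of $\theta$ cuts all critical rays.*

*Moreover, suppose that $\theta$ itself cuts all critical rays and has height at most $h$, where $h\ge L$. Then it has a maximal extension of height at most $h+(|X|+8mh+2)L$.*

*Proof.* A maximal solution cuts every ray, by Lemma 3(1). It is therefore enough to prove the second statement.

The stops of $\theta$ have length less than $h+L$. Let $R$ consist of the prefixes of the nodes occurring in links, together with the prefixes of length less than $h+L$ of the critical rays. Then

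$$|R|\le2mL+m(h+L)\le4mh.$$

Let $Z$ be the set of nodes outside $R$ whose proper prefixes all lie in $R$. Every ray passes through a node of $Z$. The nodes of $Z$ have length at most $h+L$, and $|Z|\le|X|+2|R|\le|X|+8mh$.

Let $z\in Z$. If $z$ is a prefix of a critical ray, then $|z|=h+L$. So $z$ extends a stop of $\theta$ on that ray, and every ray through $z$ is already cut. Otherwise $z$ is independent, by Lemma 4.

Apply Lemma 5 to the nodes of the second kind one after another, with $H=h+L,\ h+2L$, and so on. Rays that have been cut remain cut. We thus reach an extension of $\theta$ that cuts every ray and has height at most $h+(|Z|+1)L$. Its stops have length less than $h+(|Z|+2)L$, and Lemma 3(2) gives the required maximal extension. ∎

**Theorem 2** (Soundness). *If $\mathbf n$ satisfies $\Phi$, then $\theta_{\mathbf n}$ is a solution and has a maximal extension.*

*Proof.* By Lemma 2, $\theta_{\mathbf n}$ is a solution. Let $\rho$ be a critical ray. If one of its prefixes is guarded by a base type, then $\rho$ is cut.

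Otherwise, (C) gives a bridge $(p,q)$ and a free probe $j$ with $\rho=p\xi$, $\alpha_j=q\xi$ and $n_j\ge|q|$. Write $\alpha_j[n_j]=qw$. This node is labelled with a base type, so the prefix $pw$ of $\rho$ is a stop. Hence $\theta_{\mathbf n}$ cuts all critical rays, and Proposition 2 applies. ∎

**Theorem 3** (Main theorem). *$\mathrm{Mig}_\Gamma(M)$ has a maximal element iff constraint generation succeeds and $\Phi$ is satisfiable over $\mathbb N$.*

*Proof.* Combine Lemma 1 with Theorems 1 and 2. ∎

### 3.3 Complexity

**Lemma 6.** *If $\Phi$ is satisfiable, then it is satisfied by values that are all at most $(5L+1)|J|$.*

*Proof.* By Fact 1, each finite $\ell$ in (K) is less than $4L$. Hence $\Phi$ is a Boolean combination of atoms $a-a'\le e$, where $a$ and $a'$ are unknowns or $0$, and $|e|\le5L$.

Take satisfying values with least sum, and list them in increasing order together with $0$. Suppose that two consecutive entries differ by more than $5L+1$, and subtract $1$ from all the values above this gap. Differences between entries on the same side of the gap are unchanged. Differences across the gap keep their sign and still exceed $5L$ in absolute value. No atom changes its truth value, which contradicts the minimality of the sum. ∎

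**Corollary 1.** *If $M$ has a maximal migration, then it has one whose annotations have depth polynomial in the size of $\Gamma$ and $M$. Such a migration can be computed in exponential time.*

*Proof.* Choose $\mathbf n$ as in Lemma 6. By the proof of Theorem 2, $\theta_{\mathbf n}$ cuts all critical rays, so Proposition 2 gives the bound on depth. The construction involves only nodes of polynomial length. Each maximal extension it requires can be found by adding one label at a time: if $\theta\subsetneq\theta'$ are solutions, then adding to $\theta$ a shortest new node of $\theta'$, with its label, gives a solution. ∎

The lower bound in the next theorem is due to Migeed and Palsberg [MP20]. We include a short reduction, which also gives the stated restriction.

**Theorem 4.** *The maximality problem is NP-complete. It is NP-hard already for closed β-normal terms that contain no constants and whose annotations are all $\star$.*

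*Proof.* For membership, build $\Phi$, guess values within the bound of Lemma 6, and evaluate. By Proposition 1 and Theorem 3, this is a correct nondeterministic polynomial time procedure.

For hardness, take a propositional formula with clauses $C_1,\dots,C_t$. Introduce a λ-variable for each literal $x_i$ and $\bar x_i$, a variable $y_j$ for each clause, and one more variable $g$. Let $P_1,\dots,P_e$ list the applications

$$(x_i\ \bar x_i),\qquad(\bar x_i\ x_i),\qquad(y_j\ y_j),\qquad(l\ y_j)\ \text{ for each literal } l\in C_j .$$

Let $M$ be obtained from $(\cdots(g\ P_1)\cdots P_e)$ by abstracting all the variables, with annotation $\star$.

Each $P_r=(u\ v)$ contributes the guards $u:{\to}$ and $g1^{r-1}:{\to}$, and the links $u0\approx v$ and $g1^{r-1}0\approx u1$. There are no other constraints. The critical rays are therefore the rays $y_j0^\omega$. By Proposition 2, it suffices to show that the formula is satisfiable iff some solution cuts all of them.

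($\Rightarrow$) Given a satisfying assignment, annotate the true literals with $\mathsf{int}\to\star$ and all other variables with $\star$. The guards hold, and every link has $\star$ on at least one side, so this is a solution. Each $y_j$ is adjacent to $l0$ for some true literal $l\in C_j$, and hence is a stop.

($\Leftarrow$) Let $\theta$ cut all critical rays. Call a variable $u\neq g$ *grounded* if $\theta(u0^a)$ is a base type for some $a$. This exponent is unique, and we denote it by $a(u)$. The guard $u:{\to}$ gives $a(u)\ge1$.

Suppose that $(u\ v)$ is one of the $P_r$ and that both variables are grounded. The node $v0^{a(u)-1}$ is adjacent to $u0^{a(u)}$, so it is not labelled $\to$. Therefore $a(v)<a(u)$. It follows that no $y_j$ is grounded, and that $x_i$ and $\bar x_i$ are never both grounded.

Now take a stop $y_j0^a$. No node is guarded by a base type, so this stop is equal or adjacent to a node labelled with a base type. That node does not lie on $y_j0^\omega$, so it is $l0^{a+1}$ for some $l\in C_j$. Thus every clause contains a grounded literal, and any assignment that makes the grounded literals true satisfies the formula. ∎

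**Remark 1.** If the number of critical rays is bounded by a constant, the problem is solvable in polynomial time. Choose one disjunct in each clause of (C), and set to $0$ the unknowns of the free probes not chosen. This only shrinks $\theta_{\mathbf n}$, so by Lemma 2 it preserves (G) and (K). Then try all values within the bound of Lemma 6 for the remaining unknowns. If there are no critical rays, Proposition 2 shows that every migration lies below a maximal one.

## 4 Conclusions

Whether a term has a maximal migration depends only on whether its critical rays can be cut. This condition is expressed by linear constraints of polynomial size, which makes the maximality problem NP-complete.

Our results concern the static notion of migration of Definition 1. A more precise annotation may introduce run-time errors, an issue discussed in [PAGG21]. Also, Corollary 1 gives a polynomial bound on the depth of a maximal migration, and we do not know whether one of polynomial size always exists. We end with two further consequences of the method.

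### 4.1 Finiteness and top-choice

The next theorem improves the exponential time bounds of [MP20].

**Theorem 5.** *The finiteness and top-choice problems are decidable in polynomial time.*

*Proof.* If constraint generation fails, or $\theta_0$ is not a solution, there are no migrations. Assume otherwise.

By Lemma 3, there are finitely many solutions iff $\theta_0$ cuts every ray, since along an uncut ray part (1) of that lemma can be applied forever. The stops of $\theta_0$ can be listed in polynomial time, because a node is adjacent to at most $2m$ others. Let $R$ be the set of their prefixes. Let $Z$ be the set of nodes outside $R$ whose proper prefixes all lie in $R$. Every ray passes through $Z$, and no stop extends a node of $Z$. So $\theta_0$ cuts every ray iff each node of $Z$ has a stop among its prefixes. This can be checked in polynomial time.

A greatest solution has finitely many subsets, so it can exist only if there are finitely many solutions. In that case, by Lemma 3(2), solutions label only nodes of $R$. Some solution gives the label $c$ to $v$ iff $\theta_0\cup[v,c]$ is a solution. Testing this for all $v\in R$ and $c\in\Sigma$, we compute the union of all solutions. A greatest solution exists iff this union is itself a solution. ∎

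### 4.2 Arbitrary type constructors

Let now $\Sigma$ be any finite ranked alphabet containing $\to$ and $\mathsf{int}$, with consistency and precision defined componentwise. Replace the letters $0$ and $1$ with letters $(c,i)$, one for each argument position $i$ of each $c\in\Sigma$. A labelling must have $\theta(v)=c$ whenever it labels $v(c,i)$. A ray with prefix $v(c,i)$ is said to *prescribe* $c$ at $v$.

Constraint systems, adjacency, bridges, critical rays and candidates are defined as before. For instance, adding pairs to the calculus produces such a system: put $\mathcal S(\langle P,Q\rangle)=\mathcal S(P)\times\mathcal S(Q)$, and treat the projections like $\mathrm{cod}$, with a guard $p:\times$.

**Theorem 6.** *For every such $\Sigma$, deciding whether a constraint system has a maximal solution is in NP.*

*Proof.* Say that $\theta$ *excludes* $c$ at $v$ if $v$ has a guard other than $c$, or if $v$ is equal or adjacent to a node with a label other than $c$. Say that $\theta$ *cuts* $\rho$ if, at some prefix of $\rho$, it excludes the label that $\rho$ prescribes. For the original alphabet this agrees with Definition 5.

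We first check that Proposition 2 still holds, apart from its numerical bound.

- If $\rho$ is not cut, its labelled prefixes carry the prescribed labels. Its first unlabelled prefix can then receive the prescribed label, and the result is a solution. This replaces Lemma 3(1).
- Suppose that every ray is cut. An extension never uses an excluded label, so every node it labels is a prefix of one of the finitely many nodes where $\theta$ excludes something. This replaces Lemma 3(2).
- Lemma 4 does not depend on the alphabet.
- In Lemma 5, let $W$ consist of the nodes $v(c,i)$ of length $d$ that extend $z$ and satisfy $\theta_1(v)=c$. The proof is otherwise unchanged.

Hence a maximal solution exists iff some solution cuts all critical rays.

Say that $\theta$ *leaves* a ray $\alpha$ at level $n_\alpha$ with label $c_\alpha$ if $\theta(\alpha[n_\alpha])=c_\alpha$ and $\alpha$ prescribes a different label there. A labelling leaves a ray at most once. A critical ray $\rho$ is cut iff either a guard cuts it, or there is a bridge $(p,q)$ with $\rho=p\xi$ such that $\theta$ leaves $q\xi$ at a level at least $|q|$. It is therefore enough to look for a solution made of $\theta_0$ and, for some candidates $\alpha$, the branch that follows $\alpha$ and leaves it at level $n_\alpha$ with label $c_\alpha$.

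Guess these candidates, their labels, and the numbers $\min(n_\alpha,5L+1)$. The guess determines all labels on nodes of length at most $5L$. Check that these labels form a solution and that the condition for cutting holds for each critical ray. Check also that $c_\alpha$ differs from the prescribed label whenever $n_\alpha\le5L$.

Any remaining conflict is between nodes $pw$ and $qw$, for a bridge $(p,q)$ and a word with $|w|>4L$. Such nodes are not labelled by $\theta_0$. By Fact 1, they lie on the branches of chosen candidates $\alpha=p\xi$ and $\gamma=q\xi$ with the same suffix $\xi$. Two such branches agree across $(p,q)$ iff

$$n_\alpha\ge|p|\ \wedge\ n_\gamma\ge|q|\quad\Longrightarrow\quad n_\alpha-|p|=n_\gamma-|q|\ \wedge\ c_\alpha=c_\gamma .$$

Indeed, if one branch left its ray earlier than the other, its last label would face the prescribed one. The guess decides the premise and the equality of the labels. Each of these conditions is therefore true, false, or a linear equation.

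Finally, for $n_\alpha>5L$ the label prescribed at $\alpha[n_\alpha]$ depends only on $n_\alpha$ modulo a period $e_\alpha\le L$ of $\alpha$. Guess a residue $r_\alpha$ for which this label differs from $c_\alpha$. Require $n_\alpha>5L$ and $n_\alpha=r_\alpha+e_\alpha t_\alpha$, where $t_\alpha$ is a fresh unknown.

What remains is a system of linear equations and inequalities over $\mathbb N$, of polynomial size. Solvability of such systems is in NP [Pap81]. ∎

## References

[CCEW18] J. P. Campora, S. Chen, M. Erwig, and E. Walkingshaw. Migrating gradual types. *Proc. ACM Program. Lang.*, 2(POPL), 2018.

[CM06] P. Coppola and S. Martini. Optimizing optimal reduction: A type inference algorithm for elementary affine logic. *ACM Trans. Comput. Logic*, 7(2), 2006.

[FW65] N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.*, 16, 1965.

[KPS94] D. Kozen, J. Palsberg, and M. I. Schwartzbach. Efficient inference of partial types. *J. Comput. System Sci.*, 49(2), 1994.

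[Kri82] W. Krieger. On the subsystems of topological Markov chains. *Ergodic Theory Dynam. Systems*, 2, 1982.

[KST99] A. S. Kechris, S. Solecki, and S. Todorcevic. Borel chromatic numbers. *Adv. Math.*, 141, 1999.

[MP20] Z. Migeed and J. Palsberg. What is decidable about gradual types? *Proc. ACM Program. Lang.*, 4(POPL), 2020.

[PAGG21] L. Phipps-Costin, C. J. Anderson, M. Greenberg, and A. Guha. Solver-based gradual type migration. *Proc. ACM Program. Lang.*, 5(OOPSLA), 2021. arXiv:2109.05049.

[Pap81] C. H. Papadimitriou. On the complexity of integer programming. *J. ACM*, 28(4), 1981.

[RCH12] A. Rastogi, A. Chaudhuri, and B. Hosmer. The ins and outs of gradual type inference. In *POPL*, 2012.

[ST06] J. G. Siek and W. Taha. Gradual typing for functional languages. In *Scheme and Functional Programming Workshop*, 2006.

[SV08] J. G. Siek and M. Vachharajani. Gradual typing with unification-based inference. In *Dynamic Languages Symposium*, 2008.

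## A Appendix

We run the algorithm on a negative instance, Curry's fixed point combinator

$$\lambda f.\big((\lambda x.(f\ (x\ x)))\ (\lambda y.(f\ (y\ y)))\big).$$

The two inner abstractions have symbolic types $x\to f1$ and $y\to f1$. The applications yield the following constraints.

| Application | Guard | Links |
|---|---|---|
| $(x\ x)$ | $x:{\to}$ | $x0\approx x$ |
| $(f\ (x\ x))$ | $f:{\to}$ | $f0\approx x1$ |
| $(y\ y)$ | $y:{\to}$ | $y0\approx y$ |
| $(f\ (y\ y))$ | $f:{\to}$ | $f0\approx y1$ |
| outermost | $x:{\to}$ | $x0\approx y,\ \ x1\approx f1$ |

The critical rays are $x0^\omega$ and $y0^\omega$. Every bridge that applies to one of them leads to one of them, so they are also the only candidates. There are four free probes and no fixed ones.

Let $j$ be a probe on $x0^\omega$. The guard $x:{\to}$ gives $n_j\ne1$. Clause (K), for the bridge $(x0,x)$ and $i=j$, reads

$$n_j\ge2\ \Longrightarrow\ n_j-1\le n_j-2 .$$

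Hence $n_j=0$. The same argument applies to the probes on $y0^\omega$.

Since (C) requires some unknown to be positive, $\Phi$ is unsatisfiable. By Theorem 3, the combinator has no maximal migration.
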